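# Density matrix of a non-equilibrium polariton Bose–Einstein condensate at an arbitrary thermalization rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known analytical density matrix of a pumped polariton Bose–Einstein condensate (BEC) assumes that thermalization is faster than both pumping and dissipation. We remove this assumption for the stationary state. The result is a mixture of canonical states in which explicit pump-dependent weights replace the Boltzmann factors. For a fixed set of modes, we prove a trace-norm error bound that is uniform in the pumping, dissipation and thermalization rates and is attained up to a constant. The error vanishes for fast thermalization. It also vanishes whenever the condensate fraction tends to one, however slow the thermalization. In the latter regime the fast-thermalization formula has a finite error and underestimates the condensate noise by a factor that we calculate.

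*Introduction.* Polaritons condense in inorganic and organic microcavities [1,2]. They decay, so their stationary state is set by the competition of pumping, dissipation and thermalization, and it must be found from a multimode master equation.

Most treatments factorize correlations. This gives the mean populations under strong pumping [3,4], and it was recently applied to the master equation considered here [5]. Closures at the next order give approximate pair correlations [6]. Reduced master equations describe the statistics of the ground state alone [7,8].

The full density matrix is known when number-conserving scattering dominates. Following the two-mode solution of Ref. [9], Shishkov, Andrianov, Zasedatelev, Lagoudakis and Lozovik [10] expressed it as a mixture of canonical Gibbs states. Ref. [11] extends this result to a continuum of states, and Ref. [12] studies related approximate distributions for autocatalytic reactions. Refs. [10,11] give no error bound, and both require

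$$\Gamma_{0j}(1+\langle n_0\rangle)\gg\kappa_j,\gamma_j ,$$

where $\Gamma_{jk}$, $\kappa_j$ and $\gamma_j$ are the thermalization, pumping and dissipation rates. If one mode is pumped, then $\langle n_0\rangle\approx\kappa/\gamma$ above threshold, and the requirement becomes $\Gamma\gg\gamma$. No increase of the pump can satisfy it.

In this letter, we obtain a stationary density matrix that needs only $\Gamma(1+\kappa/\gamma)\gg\gamma$. It is as easy to evaluate as that of Ref. [10]. We bound its distance from the exact state without any factorization or closure.

*Master equation and its stationary solution.* We use the model of Ref. [10], with modes $j=0,\dots,M$ and $\hat H=\sum_j\omega_j\hat a_j^\dagger\hat a_j$:

$$\partial_t\hat\rho=-i[\hat H,\hat\rho]+\sum_j\Big[(\gamma_j+\kappa_j)\mathcal D[\hat a_j]+\kappa_j\mathcal D[\hat a_j^\dagger]\Big]\hat\rho+\sum_{j\ne k}\Gamma_{jk}\mathcal D[\hat a_k^\dagger\hat a_j]\hat\rho .\tag{1}$$

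Here $\mathcal D[\hat c]\hat\rho=\hat c\hat\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\hat\rho\}$. The Kubo–Martin–Schwinger (KMS) relation is $\Gamma_{jk}w_j=\Gamma_{kj}w_k$, with $w_j=e^{(\omega_0-\omega_j)/T}$.

We assume that all $\gamma_j>0$, and that $0<w_j<1$ and $\Gamma_{j0}>0$ for $j\ge1$. The pump has an arbitrary profile on the excited states, while $\kappa_0=0$. Set

$$\gamma=\gamma_0,\qquad \Gamma=\min_{j\ge1}\Gamma_{j0},\qquad K=\sum_j\kappa_j>0,\qquad S=1+K/\gamma .$$

An excited mode exchanges particles with the condensate at a rate of order $\Gamma S$, and with the pump at the rate $\kappa_j$. Both rates grow with the pump, so both must be kept. Their balance suggests the weights $v_0=1$ and

$$v_j=\frac{\Gamma_{0j}S+\kappa_j}{\Gamma_{j0}S+\kappa_j},\qquad m_j=\frac{v_j}{1-v_j}=\frac{\Gamma_{0j}+\kappa_j/S}{\Gamma_{j0}-\Gamma_{0j}}\qquad(j\ge1).\tag{2}$$

The $m_j$ are the populations that rate equations give at leading order in a strong pump. We use the $v_j$ in the construction of Ref. [10]:

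$$\hat\rho^*=\sum_{N\ge0}P_N^*\hat\rho_N,\qquad \hat\rho_N=\frac1{Z_N}\sum_{n_0+\dots+n_M=N}v_1^{n_1}\cdots v_M^{n_M}\,|n\rangle\langle n| .\tag{3}$$

Here $Z_N$ normalizes $\hat\rho_N$, and the probabilities $P_N^*$ obey

$$\frac{P^*_{N+1}}{P^*_N}=\frac{p_NZ_{N+1}}{d_NZ_N},\quad p_N=\sum_{i=0}^NZ_{N-i}\sum_j\kappa_jv_j^i,\quad d_N=\sum_{i=0}^NZ_{N-i}\sum_j(\gamma_j+\kappa_j)v_j^{i+1}.\tag{4}$$

**Theorem.** *Equation (1) has a unique stationary density matrix $\hat\rho_{\rm st}$, and*

$$\|\hat\rho_{\rm st}-\hat\rho^*\|_1\le C\delta,\qquad \delta=\frac{\gamma}{\sqrt{\Gamma(\Gamma+\gamma)(1+K/\gamma)}} .\tag{5}$$

*The constant $C$ depends only on $M$, the $w_j$, and the ratios $\gamma_j/\gamma$ and $\Gamma_{jk}/\Gamma$. It does not depend on $\Gamma$, $\gamma$ or any $\kappa_j$. If one mode is pumped and $\Gamma,\gamma$ are fixed, the distance is at least $c\delta$ for all large $K$, where $c>0$ has the same dependence as $C$.*

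The theorem and Eqs. (6)–(9) are proved in the Supplemental Material.

As $\Gamma\to\infty$, we have $v_j\to w_j$, and $\hat\rho^*$ becomes the fast-thermalization state $\hat\rho_{\rm FT}$ of Ref. [10]. In general $\delta^2\le\gamma/(\Gamma S)$, so $\Gamma S\gg\gamma$ is sufficient.

*Formation of BEC at a finite thermalization rate.* Let $K\ge\gamma$, and let $f=1-\langle n_0\rangle/\langle N\rangle$ be the exact non-condensed fraction. Up to constant factors in both directions,

$$f\asymp\min\Big(1,\ \frac{1+\gamma/\Gamma}{1+K/\gamma}\Big),\qquad\text{and hence}\qquad\|\hat\rho_{\rm st}-\hat\rho^*\|_1\le C\sqrt f .\tag{6}$$

Thus Eq. (3) becomes exact along every route to complete condensation, including routes with $\Gamma/\gamma\to0$.

In this limit the excited modes become independent and thermal:

$$\Big\|{\rm tr}_0\,\hat\rho_{\rm st}-\bigotimes_{j\ge1}(1-v_j)v_j^{\hat n_j}\Big\|_1\le C\sqrt f .\tag{7}$$

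Mode $j$ has the temperature $T_j=(\omega_j-\omega_0)/\ln(1/v_j)$. This equals $T$ for an unpumped mode and exceeds $T$ for a pumped one. The effective temperature below $T$ reported in Ref. [10] is a different quantity, obtained from a Bose–Einstein fit with a fixed prefactor of $1.9$.

If only mode $s$ is pumped, then

$$\liminf_{K\to\infty}\|\hat\rho_{\rm st}-\hat\rho_{\rm FT}\|_1\ge\frac{2(1-w_s)\gamma}{\Gamma_{s0}+\gamma}.\tag{8}$$

The error of $\hat\rho_{\rm FT}$ therefore stays finite at every finite $\Gamma$, while that of $\hat\rho^*$ falls as $K^{-1/2}$.

*Number fluctuations in BEC above the threshold.* For small $f$, the Fano factor of the ground state is

$$\frac{{\rm Var}\,n_0}{\langle n_0\rangle}=\Big(1+\sum_{j\ge1}\frac{\kappa_j}{K}m_j\Big)\big[1+O(\sqrt f)\big].\tag{9}$$

For one pumped mode it tends to $(1+\gamma/\Gamma_{s0})/(1-w_s)$. The fast-thermalization limit misses the factor $1+\gamma/\Gamma_{s0}$.

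For example, take $s=M$ and $w_M=e^{-1}$, as in Ref. [10], and let $\Gamma_{M0}=\gamma$. Far above threshold, the pumped mode holds $2.16$ polaritons instead of $0.58$. The Fano factor is $3.16$ instead of $1.58$.

*Discussion and conclusion.* The mixture of canonical states survives at any thermalization rate once its weights include the pump. One formula then covers fast thermalization at every pump strength and developed condensates at every thermalization rate. Equation (9) shows that the intensity noise measures the ratio of dissipation to thermalization.

The constant in Eq. (5) depends on the number of modes, so we make no claim about the thermodynamic limit. We do not treat transients, direct pumping of the ground state, or cascades in which some $\Gamma_{j0}$ vanish. For slow thermalization the bound is informative only above the threshold region $\Gamma S\sim\gamma$.

## SUPPLEMENTAL MATERIAL

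Sections A–C prepare the tools. Sections D and E determine the state at a fixed total number, and Sec. F determines the distribution of that number. Sections G and H give the consequences and the lower bound.

### A. Notation and uniqueness of the stationary state

The constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, have the dependence stated in the theorem. In moment bounds they may also depend on the order $p$. Put

$$\epsilon=\gamma/\Gamma,\quad u=1+\epsilon,\quad\sigma=\sqrt{uS},\quad b_j=\Gamma_{j0}-\Gamma_{0j}\asymp\Gamma,$$

$$X=N-n_0,\quad\Delta=N-K/\gamma,\quad Y=\sum_j\kappa_jn_j\le KX,\quad\Lambda=\sum_j\gamma_jn_j=\gamma N+O(\gamma X).$$

Then $\delta=\epsilon/\sigma$. Equation (2) gives

$$0\le v_j-w_j\lesssim\epsilon/u,\qquad m_j\asymp1+\kappa_j/(\Gamma S)\lesssim u .$$

The trace norm in Eq. (5) is at most 2. In proving Eq. (5) we may therefore assume that $\delta$ is below a small constant, which implies $u\lesssim\sigma\lesssim S$.

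**Diagonal elements.** These follow an irreducible Markov chain, with generator $L$ and jump rates $q(n,n')$:

- $n\to n+e_j$ at the rate $\kappa_j(n_j+1)$;
- $n\to n-e_j$ at the rate $(\gamma_j+\kappa_j)n_j$;
- $n\to n-e_j+e_k$ at the rate $\Gamma_{jk}n_j(n_k+1)$.

The number $N$ rises at the rate $K+Y$ and falls at the rate $Y+\Lambda$. Hence

$$L(N+1)^p\le-c\gamma(N+1)^p+C\gamma S(N+1)^{p-1}.$$

We use the Foster–Lyapunov criterion [13]: if $\Phi\ge0$ has finite sublevel sets and $L\Phi\le-a\Phi+a'$ with $a>0$, then the chain is non-explosive and has a unique stationary law $\pi$, with $\langle\Phi\rangle\le a'/a$. It gives

$$\langle(N+1)^p\rangle\lesssim S^p .\tag{S1}$$

In particular, $\langle L\Phi\rangle=0$ for every polynomially bounded $\Phi$. We write $\langle\Phi;E\rangle=\langle\Phi\,1_E\rangle$, and $P_N$ for the exact distribution of $N$.

**Off-diagonal elements.** Fix $d\ne0$. In a stationary state $|\rho_{n,n+d}|\le\sqrt{\pi(n)\pi(n+d)}$, so the following sums converge. Take absolute values in the stationary equation for $\rho_{n,n+d}$ and sum over $n$. The result is

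$$\sum_n|\rho_{n,n+d}|\sum_{\rm jumps}\Big(\sqrt{q_{\rm jump}(n)}-\sqrt{q_{\rm jump}(n+d)}\Big)^2\le0 .$$

Decay of a mode with $d_j\ne0$ makes the inner sum positive. Thus all off-diagonal elements vanish, and trace norms reduce to $\ell^1$ norms.

**Flux balance.** The number $n_j$ rises at the rate $A_j(n_j+1)$ and falls at the rate $B_jn_j$, where

$$A_j=\kappa_j+\sum_{k\ne j}\Gamma_{kj}n_k,\qquad B_j=\kappa_j+\gamma_j+\sum_{k\ne j}\Gamma_{jk}(n_k+1).$$

Stationarity gives

$$\langle A_j;n_j=i\rangle=\langle B_j;n_j=i+1\rangle .\tag{S2}$$

**Canonical averages.** Let $\mu(x)=\prod_{j\ge1}(1-v_j)v_j^{n_j}$, where $x=(n_1,\dots,n_M)$. The state $\rho_N$ is $\mu$ conditioned on $X\le N$. Its averages satisfy

$$\langle X^p\rangle_N\le\langle X^p\rangle_\mu\lesssim u^p,\qquad|\langle n_j\rangle_N-m_j|\lesssim\frac{u^2}{N+u}\quad(j\ge1).\tag{S3}$$

For $N\le Cu$ the second bound follows from the first. For larger $N$, use $\mu(X\le N)\ge\frac12$ and $\langle n_j+m_j;X>N\rangle_\mu\lesssim u^2/N$.

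Define $\beta_N=K+\langle Y\rangle_N$ and $\alpha_N=\langle Y+\Lambda\rangle_N$. We have

$$Z_{N+1}\langle n_j\rangle_{N+1}=v_jZ_N\langle n_j+1\rangle_N=\sum_{i=0}^NZ_{N-i}v_j^{i+1}.$$

So Eq. (4) reads $\beta_NP_N^*=\alpha_{N+1}P^*_{N+1}$. Its solution is normalizable because $\beta_N$ is bounded and $\alpha_N\gtrsim\gamma N$.

### B. Moments of the exact state

We show that, for some $0<c_0\le1$, the event $\Omega=\{n_0<c_0K/\gamma\}$ and the moments obey

$$\pi(\Omega)\lesssim e^{-cS/u},\qquad\langle X^p\rangle\lesssim u^p,\qquad\langle\Delta^4\rangle\lesssim\sigma^4 .\tag{S4}$$

Only the last bound uses $u\lesssim S$.

**Lower tail.** Let $w=\max_{j\ge1}w_j<1$. Then $A_0\asymp\Gamma X$ and $B_0\le wA_0+C\Gamma u$. Multiply Eq. (S2) for $j=0$ by $e^{-ti}$ and sum. When $t\ge0$ and $we^t\le(1+w)/2$, this gives

$$\langle Xe^{-tn_0}\rangle\le Cu\langle e^{-tn_0}\rangle .$$

Also $e^{-tn_0}-e^{-tN}\le tXe^{-tn_0}$. For $0\le t\le c/u$ we conclude that

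$$\langle e^{-tn_0}\rangle\le2\langle e^{-tN}\rangle,\qquad\langle Xe^{-tN}\rangle\lesssim u\langle e^{-tN}\rangle .$$

The identity $\langle Le^{-tN}\rangle=0$ reads

$$K\langle e^{-tN}\rangle=\big\langle[(e^t-1)Y+e^t\Lambda]e^{-tN}\big\rangle .$$

For small $c$, the term containing $Y$ is at most half the left side. Hence $-\partial_t\ln\langle e^{-tN}\rangle\ge2c_0K/\gamma$. Integrate to $t=c/u$ and apply Markov's inequality to $e^{-tn_0}$. This proves the first bound.

**Excited population.** The drift of $X$ is at most $K+C\Gamma n_0-c\Gamma(n_0+1)X$. Its total jump rate is $O[\Gamma u(S+n_0)(X+1)]$. Stationarity of $(X+1)^p$ therefore gives

$$\langle(n_0+1)(X+1)^p\rangle\lesssim uI_{p-1},\qquad I_p:=\langle(S+n_0)(X+1)^p\rangle .$$

Outside $\Omega$ we have $S\lesssim n_0+1$. On $\Omega$, Eq. (S1) and Cauchy–Schwarz give

$$\langle(X+1)^p;\Omega\rangle\lesssim S^pe^{-cS/u}\lesssim u^p .$$

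Thus $I_p\lesssim uI_{p-1}+Su^p$. Since $I_0\lesssim S$, induction gives $I_p\lesssim Su^p$, which proves the second bound.

**Total number.** We have $K-\Lambda=-\gamma\Delta+O(\gamma X)$ and

$$L\Delta^4\le4\Delta^3(K-\Lambda)+C(1+\Delta^2)(K+2Y+\Lambda).$$

For $y=\langle\Delta^4\rangle^{1/4}$, Hölder's inequality yields $y^4\lesssim uy^3+\sigma^2(1+y^2)$. Hence $y\lesssim\sigma$.

### C. Entropy and Poincaré inequalities

**Entropy inequality.** We use a stationary form of the relative entropy method [14]. Let $\nu>0$ be a measure, not necessarily normalized. Assume that $|\ln\nu|$ and the ratios of $\nu$ across jumps, in both directions, are polynomially bounded. Put $g=\sqrt{\pi/\nu}$.

By Eq. (S1), $\pi$ decays faster than any power, so $\langle L\ln g\rangle=0$. The inequality $\ln y\le y-1$ then gives $\sum\nu(n)q(n,n')g(n)[g(n')-g(n)]\ge0$. Equivalently,

$$D:=\sum_{n,n'}\nu(n)q(n,n')[g(n')-g(n)]^2\le\sum_ng^2\,L^\dagger\nu .\tag{S5}$$

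**Residual of the weights.** Let $\nu_0=e^{-W}$, where $W=\sum_{j\ge1}n_j\ln(1/v_j)\asymp\sum_{j\ge1}n_j/m_j$. Define $J_{jk}=\Gamma_{jk}v_j-\Gamma_{kj}v_k$. The KMS relation gives $|J_{jk}|\lesssim\gamma/u$.

The contributions to $V_0=L^\dagger\nu_0/\nu_0$ are:

- $J_{jk}[(n_j+1)n_k/v_k-n_j(n_k+1)/v_j]$ from each unordered pair of modes;
- $-\kappa_j(1-v_j)(1-n_j/m_j)$ from pumping of mode $j$;
- $\gamma_j[v_j-(1-v_j)n_j]$ from dissipation of mode $j$.

Equation (2) says precisely that $\kappa_j(1-v_j)=SJ_{j0}$. Therefore

$$V_0=\sum_{j\ge1}J_{j0}(n_0-S)\Big(1-\frac{n_j}{m_j}\Big)+O\big(\gamma(1+W)^2\big).\tag{S6}$$

For the remainder we used $n_j\lesssim uW$ and $n_jn_k|1/v_k-1/v_j|=n_jn_k|1/m_k-1/m_j|\lesssim uW^2$, for $j,k\ge1$.

**Poincaré inequality.** Divide the excited modes into hot ones, with $\kappa_j\gtrsim\Gamma S$, and cold ones, with $\kappa_j\lesssim\Gamma S$. Let $N_c=n_0+X_{\rm cold}$.

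Suppose that $\tilde\nu\le\nu$ is proportional to $\mu(x)$ on each sector $N_c=z$. Let $\bar g(z)$ be the $\tilde\nu$-mean of $g$ on that sector. Then

$$\sum\tilde\nu\,\min(N_c+1,S)\,(g-\bar g)^2\lesssim D/\Gamma .\tag{S7}$$

To prove this, note that a sector is a product of the hot modes and the cold simplex $\{y:|y|\le z\}$. Poincaré inequalities tensorize, so we treat the factors separately.

For a hot mode we keep the pump jumps in $D$. The chain with birth rate $v(n+1)$ and death rate $n$ has spectral gap $1-v$ [15]. This gives the gap $\kappa_j/m_j\gtrsim\Gamma S$.

For the cold simplex we use a path argument [16]. Join each $y\ne0$ to the point $y'$ obtained by lowering a largest coordinate $y_j$ by one. That jump has the rate

$$\Gamma_{j0}y_j(z-|y|+1)\ge\Gamma z/M .$$

Choose a constant $\zeta>1$ such that $\zeta v_j\le1-c$ for all cold modes. Along the path from $x$ to $0$, Cauchy–Schwarz gives

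$$[g(x)-g(0)]^2\lesssim\sum_{y\in{\rm path}}\zeta^{|x|-|y|}[g(y)-g(y')]^2 .$$

A path can contain $y$ only if $x\ge y$ coordinatewise, and $\sum_{x\ge y}\mu(x)\zeta^{|x|-|y|}\lesssim\mu(y)$. The gap is therefore at least $c\Gamma z$. For $z=0$ the simplex is a single point. This proves Eq. (S7).

Finally, write $g^2-\bar g^2=(g-\bar g)(g+\bar g)$ and apply Cauchy–Schwarz. For any $\eta(N_c)\ge0$,

$$\sum\tilde\nu\,|g^2-\bar g^2|\,\eta\,(1+X/u)^2\lesssim\sqrt{\frac D\Gamma}\ \Big\langle\frac{\eta^2(1+X/u)^4}{\min(N_c+1,S)}\Big\rangle^{1/2}.\tag{S8}$$

To bound the part containing $\bar g^2$, we used $\sum_{N_c=z}\tilde\nu\bar g^2\le\pi(N_c=z)$ and the fact that the sector moments of $X/u$ are bounded.

**Aim of the next two sections.** Define $\|\xi\|_*=\sum|\xi|(1+X/u)^2$. We shall prove

$$\Big\|\pi-\sum_NP_N\rho_N\Big\|_*\lesssim\delta .\tag{S9}$$

It suffices to prove this with some real coefficients $c_N$ in place of $P_N$. Indeed, such a bound implies $\sum_N|c_N-P_N|\lesssim\delta$, and $\|\rho_N\|_*\lesssim1$. We separate two cases by a constant $\epsilon_1$, fixed in Sec. E.

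### D. Fast and moderate thermalization, $\epsilon\le\epsilon_1$

Here $u\asymp1$. We take all modes to be cold, so that $N_c=N$, and choose $\nu=\tilde\nu=\rho^*$. Put

$$\tilde\alpha_N=\sum_j(\gamma_j+\kappa_j)v_j\langle n_j+1\rangle_N\gtrsim\gamma(N+1)+K,\qquad r_N=\frac{p_N}{d_N}=\frac{\beta_N}{\tilde\alpha_N}.$$

The residual $V=L^\dagger\nu/\nu$ is

$$V=V_0+(r_N-1)\sum_j(\gamma_j+\kappa_j)v_j(n_j+1)+(r_{N-1}^{-1}-1)\sum_j\kappa_jn_j/v_j ,$$

where the last term is absent for $N=0$. Equation (S3) and $(1-v_j)(m_j+1)=1$ give

$$\beta_N-\tilde\alpha_N=K-\gamma N+O\Big(\gamma+\frac K{N+1}\Big)=O\big(\gamma(1+|\Delta|)\big).$$

Together with $\beta_N\ge K$ and Eq. (S6), this yields

$$|V|\lesssim\gamma(1+|\Delta|)(1+X)^2 .$$

Equation (4) implies that $L^\dagger\nu$ sums to zero on each $N$-sector. Thus Eq. (S5) becomes $D\le\sum\nu(g^2-\bar g^2)V$.

Splitting averages over $\Omega$ and its complement, we obtain from Eq. (S4)

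$$\Big\langle\frac{(1+|\Delta|)^2(1+X)^4}{\min(N+1,S)}\Big\rangle\lesssim1,\qquad\Big\langle\frac{(1+X)^4}{\min(N+1,S)}\Big\rangle\lesssim\frac1S .$$

Equation (S8) with $\eta=1+|\Delta|$ now gives $D\lesssim\gamma\sqrt{D/\Gamma}$, that is, $\sqrt{D/\Gamma}\lesssim\epsilon$. With $\eta=1$ it gives

$$\|\pi-\bar g^2\nu\|_*\lesssim\epsilon/\sqrt S\asymp\delta .$$

This proves Eq. (S9) in the present case.

### E. Slow thermalization, $\epsilon>\epsilon_1$

Let $s$ be the most strongly pumped mode. For $\epsilon\ge1$ and small $\delta$ we have $S\ge2$. Hence $\kappa_s\ge\epsilon\Gamma S/(2M)$ and $m_s\asymp u$. Fix $\epsilon_1\ge1$ so large that $\epsilon>\epsilon_1$ implies

$$\kappa_s>\Gamma S,\qquad v_s^2\ge(1+w_s)/2 .$$

Call a mode hot if $\kappa_j>\Gamma S$. In this case $\delta\asymp u/\sigma=\sigma/S$.

Put $R=1/\delta$ and $\Xi=|n_0-S|+X+u$. Then $\langle\Xi^4\rangle\lesssim\sigma^4$, and for $j\ge1$

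$$A_j=b_jSm_j+O(\Gamma\Xi),\qquad B_j-A_j=b_jS+O(\Gamma\Xi).\tag{S10}$$

**Step 1: truncated moments.** Let $\psi(i)=\min(i/m_j,R)^2$. Equation (S2) gives

$$\langle(B_j-A_j)\psi(n_j)\rangle=\langle A_j[\psi(n_j+1)-\psi(n_j)]\rangle .$$

The difference in brackets is $O[(1+\sqrt\psi)/m_j]$. Using Eq. (S10), $\psi\le R\sqrt\psi$ and $R\sigma\asymp S$, we find

$$S\langle\psi\rangle\lesssim\langle\Xi\psi\rangle+\langle(S+\Xi)(1+\sqrt\psi)\rangle\lesssim S\big(1+\langle\psi\rangle^{1/2}\big).$$

Thus $\langle\psi\rangle\lesssim1$ for each $j$, and so $\langle\min(W,R)^2\rangle\lesssim1$.

**Step 2: the bound $D\lesssim\gamma$.** Choose $\nu=\nu_0+e^{-R}$. The added constant cuts off rare configurations with large $W$. For $\theta=\nu_0/\nu$ we have $\theta\le\min(1,e^{R-W})$ and $1-\theta\le\min(1,e^{W-R})$. Step 1 therefore gives

$$\langle\theta(1+W)^2\rangle\lesssim1,\qquad\langle1-\theta\rangle\lesssim\delta^2 .$$

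Equation (S5) reads $D\le\langle\theta V_0\rangle+\langle(1-\theta)L^\dagger1\rangle$, where

$$L^\dagger1=\sum_j\gamma_j+\sum_{j\ne k}\Gamma_{jk}(n_k-n_j)\lesssim\gamma+\Gamma N .$$

Since $N\lesssim S+\Delta^2/S$, the second average is at most $C[\gamma+\Gamma(S\delta^2+u)]\lesssim\gamma$. The remainder in Eq. (S6) also contributes $O(\gamma)$.

For the explicit terms of Eq. (S6), sum by parts in $n_j$ and use $J_{j0}=\kappa_j(1-v_j)/S$:

$$\begin{aligned}&J_{j0}\sum\nu_0g^2(n_0-S)(1-n_j/m_j)\\&\quad=J_{j0}\sum\nu_0(n_0-S)(n_j+1)\big[g(n)^2-g(n+e_j)^2\big]\\&\quad\le\frac{\kappa_j}2\sum\nu_0(n_j+1)\big[g(n+e_j)-g(n)\big]^2+\frac{CJ_{j0}}S\big\langle\theta(1+W)(n_0-S)^2\big\rangle .\end{aligned}$$

The first terms, summed over $j$, are at most $D/2$. The last term is $O[\gamma\sigma^2/(uS)]=O(\gamma)$. Hence $D\lesssim\gamma$.

**Step 3: product form at fixed $N_c$.** Apply Eq. (S8) with $\tilde\nu=\nu_0$, and let $\eta$ be the indicator of $N_c\ge c_0K/\gamma$. The right side is $O(\sqrt{\epsilon/S})=O(\delta)$.

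Two parts of $\pi$ are left out: $(1-\theta)\pi$ and the sectors with $\eta=0$. Each has $\|\cdot\|_*\lesssim\delta$, by Cauchy–Schwarz, Step 2 and Eq. (S4).

Define $Q_z$ by $Q_z\mu=\eta\bar g^2\nu_0$. Then $\sum_zQ_z\lesssim1$, because $\mu(X_{\rm cold}=0)\gtrsim1$. Use the coordinates $(z,x)\in\mathbb Z\times\mathbb N^M$, and extend $\pi$ by zero where $n_0<0$. By Markov's inequality for $X_{\rm cold}$, these added points carry only $O(1/S)$ of $\|Q\otimes\mu\|_*$. Consequently

$$\|\pi-Q\otimes\mu\|_*\lesssim\delta .\tag{S11}$$

**Step 4: passage from $N_c$ to $N$.** We show that $Q$ is close to a slowly varying sequence. Let $\phi=n_s-m_s$.

Define $G_z$ as the sum of $\pi(n)q(n,n')\phi(n')$ over jumps from $N_c=z$ to $z+1$, minus the same sum over jumps from $z+1$ to $z$. Stationarity of $\phi\,1_{N_c=z}$ gives

$$G_z-G_{z-1}=\langle L\phi;N_c=z\rangle .$$

By Eq. (S10), $L\phi=-b_sS\phi+O[\Gamma\Xi(X+1)]$. Since $\langle\phi\rangle_\mu=0$, Eq. (S11) yields

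$$\sum_z|G_z-G_{z-1}|\lesssim\Gamma Su\delta .\tag{S12}$$

Next we evaluate $G_z$. Replace $n_0$ and $n_0+1$ by $S$ in the rates, and drop the jumps between hot and cold modes. The total error is

$$O\big(\Gamma\langle\Xi(X+u)^2\rangle\big)=O(\Gamma Su^2\delta).$$

The remaining rates depend only on $x$ and are $O[\Gamma S(X+u)]$. By Eq. (S11), we may replace $\pi$ by $Q\otimes\mu$ with an error of the same order.

Jumps that do not involve mode $s$ then contribute zero, because $\phi$ is independent of their rates and has zero mean. The jumps $s\leftrightarrow0$ leave

$$\sum_z|G_z-c_+Q_z+c_-Q_{z+1}|\lesssim\Gamma Su^2\delta,$$

where

$$c_+=S\Gamma_{s0}\langle n_s(\phi-1)\rangle_\mu=S\Gamma_{s0}m_s^2,\qquad c_-=S\Gamma_{0s}\langle(n_s+1)(\phi+1)\rangle_\mu=S\Gamma_{0s}(m_s+1)^2 .$$

Our choice of $\epsilon_1$ gives $c_-/c_+=w_s/v_s^2\le1-c$. Hence $c_+-c_-\asymp\Gamma Su^2$.

Put $\tilde Q=G/(c_+-c_-)$, and let $\nabla$ be the difference in $z$. Equation (S12) gives $\|\nabla\tilde Q\|_1\lesssim\delta/u$. The triangle inequality gives

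$$(c_+-c_-)\|Q-\tilde Q\|_1\le C\Gamma Su^2\delta+c_-\|\nabla\tilde Q\|_1 ,$$

so $\|Q-\tilde Q\|_1\lesssim\delta$.

In Eq. (S11) we can now replace $Q_z$ by $\tilde Q_z$, and then by $\tilde Q_{z+X_{\rm hot}}=\tilde Q_N$. The last replacement costs at most

$$\|\nabla\tilde Q\|_1\,\langle X(1+X/u)^2\rangle_\mu\lesssim\delta .$$

On the physical states, $\tilde Q_N\mu(x)$ is a multiple of $\rho_N$ in each $N$-sector. This completes the proof of Eq. (S9).

### F. Distribution of the total number

Let $E_N$ and $E'_N$ be the sums of $Y(\pi-P_N\rho_N)$ and $\Lambda(\pi-P_N\rho_N)$ over the $N$-sector. Equation (S9) gives

$$\sum_N|E_N|\lesssim Ku\delta,\qquad\sum_N|E_N'|\lesssim\gamma u\delta .$$

Let $F_N$ be the exact probability flux from $N$ to $N+1$. It equals the reverse flux, so

$$F_N=\beta_NP_N+E_N,\qquad F_{N-1}=\alpha_NP_N+E_N+E_N' .\tag{S13}$$

**First estimate.** We claim that

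$$\sum_N|E_N|/\beta_N\lesssim\delta .\tag{S14}$$

For $\epsilon\le\epsilon_1$ this follows from $\beta_N\ge K$.

For $\epsilon>\epsilon_1$, the map $x\mapsto\lfloor x/2\rfloor$ shows that $\mu(X\le N)\le2^M\mu(X\le N/2)$. With $t=\lfloor\min(N,u)/2\rfloor$, we obtain

$$\langle n_s\rangle_N\ge t\,v_s^t\,\frac{\mu(X\le N-t)}{\mu(X\le N)}\gtrsim t .$$

Hence $\beta_N\gtrsim K\min(N+1,u)$, which handles $N\ge u$. For $N<u$, use $|E_N|\le KNP_N$ and $\pi(N<u)\le\pi(\Omega)\lesssim\delta$.

**Second estimate.** We use Stein's method for birth–death chains [17]. Let $|\chi_N|\le1$, and let $\bar\chi$ be its mean under $P^*$. For $N\ge1$ put

$$h_N=\frac1{\alpha_NP_N^*}\sum_{i<N}P_i^*(\chi_i-\bar\chi).$$

Then $\beta_Nh_{N+1}-\alpha_Nh_N=\chi_N-\bar\chi$, with $\alpha_0=0$. Moreover, $|h_N|\le2\min[P^*(<N),P^*(\ge N)]/(\alpha_NP_N^*)$. We claim that

$$|h_N|\lesssim\frac1{\gamma(u+|\Delta|)} .\tag{S15}$$

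By Eq. (S3), $|\alpha_N-\beta_N-\gamma\Delta|\le C_1\gamma u$ for some $C_1\ge1$. If $\Delta\ge2C_1u$, telescoping gives

$$\alpha_NP_N^*=\sum_{i\ge N}(\alpha_i-\beta_i)P_i^*\ge\tfrac12\gamma\Delta\,P^*(\ge N).$$

This proves Eq. (S15) in that range. For $\Delta\le-2C_1u$, sum over $i<N$ instead.

In the remaining window, $\alpha_N\gtrsim\gamma u^2$. For $\epsilon\le\epsilon_1$ this follows from $\alpha_N\gtrsim\gamma N$. For $\epsilon>\epsilon_1$ it follows from $\beta_N\gtrsim Ku$ and $S\gg u$. Thus $\beta_N/\alpha_N\le1+C/u$ in the window.

The quantity $\tau_N=P^*(\ge N)/(\alpha_NP_N^*)$ satisfies

$$\tau_N=\alpha_N^{-1}+(\beta_N/\alpha_N)\tau_{N+1}.$$

Iterating over $O(u)$ steps from the upper edge of the window gives $\tau_N\lesssim1/(\gamma u)$. This proves Eq. (S15).

**Conclusion.** Equation (S13) and summation by parts give

$$\sum_N\Big(P_N+\frac{E_N}{\beta_N}\Big)(\chi_N-\bar\chi)=\sum_{N\ge1}h_N\Big[E_N'+(\beta_N-\alpha_N)\frac{E_N}{\beta_N}\Big].$$

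By Eqs. (S14) and (S15), the right side is $O(\delta)$. Taking $\chi_N={\rm sign}(P_N-P_N^*)$ yields $\|P-P^*\|_1\lesssim\delta$. Together with Eq. (S9), this proves Eq. (5). ∎

### G. Derivation of Eqs. (6)–(9)

Let $K\ge\gamma$. The identity $\langle\Lambda\rangle=K$ gives $\langle N\rangle\asymp S$ and $\langle n_0\rangle=K/\gamma+O(u)$. Equation (S4) gives $f\lesssim u/S$.

For the converse, $\langle LX\rangle=0$ implies

$$\Gamma uS\lesssim K+\Gamma\langle N\rangle\lesssim\gamma\langle X\rangle+\Gamma\langle X(N+1)\rangle .$$

Use $N+1\le tS+(N+1)^2/(tS)$ and $\langle X(N+1)^2\rangle\lesssim uS^2$, with $t$ a large constant. This gives $\langle X\rangle\gtrsim uS/(u+S)$. Since $\delta^2\le u/S$, Eq. (6) follows.

Equation (S4) also gives $\langle u/(N+u)\rangle\lesssim u/S$. On the excited modes, the $\ell^1$ distance between $\rho_N$ and $\mu$ is $2\mu(X>N)\lesssim u/(N+u)$. With Eq. (S9), this proves Eq. (7).

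In a canonical Gibbs state, the probability of $n_s\ge1$ is $w_sZ_{N-1}/Z_N\le w_s$. By Eq. (7), the exact probability is $v_s+O(\sqrt f)$. This proves Eq. (8).

Equations (S3) and (S9) give $\langle n_j\rangle=m_j+O(u\sqrt f)$. The identity $\langle L\Delta^2\rangle=0$ reads

$$\gamma\langle\Delta^2\rangle=K+\langle Y\rangle+O(\gamma\sigma u).$$

Also ${\rm Var}\,n_0=\langle\Delta^2\rangle+O(\sigma u)$ and $1+\sum_{j\ge1}\kappa_jm_j/K\asymp u$. Equation (9) follows.

### H. Attainment of the error bound

Let only mode $s$ be pumped, and let $K\to\infty$ at fixed $\Gamma$ and $\gamma$. In this section only, $O(\cdot)$ and $o(\cdot)$ may depend on these two rates.

Put $\Phi(N)=\tanh(\Delta/\sigma)$, $\Phi'=d\Phi/dN$ and $\phi=n_s-m_s$. By Eqs. (S3) and (S9), the sum over $N$-sectors of $|\langle\phi;N\rangle|$ is $O(S^{-1/2})$. Truncating $\Delta/\sigma$ and using Eq. (S4), we obtain $\langle\Phi\Delta\phi\rangle=o(\sqrt S)$.

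Stationarity of a discrete primitive of $\Phi$ gives

$$\langle\Delta\Phi\rangle=S(1+m_s)\langle\Phi'\rangle+O(1).$$

We also have $L\phi=-b_sn_0\phi+K(1-n_0/S)+O[(1+X)^2]$. Stationarity of $\Phi\phi$ therefore gives

$$0=-b_sS\langle\Phi\phi\rangle-\gamma\langle\Delta\Phi\rangle+\gamma S(2m_s+1)\langle\Phi'\rangle+o(\sqrt S).$$

Equation (S4) implies $\langle\Phi'\rangle\gtrsim1/\sigma$. Combining these relations, for large $K$ we find

$$\langle\Phi\phi\rangle=\frac{\gamma m_s}{b_s}\langle\Phi'\rangle+o(S^{-1/2})\gtrsim u\delta .$$

The same average in $\sum_NP_N\rho_N$ is $O(1/S)$, by Eq. (S3). For $\xi=\pi-\sum_NP_N\rho_N$, Cauchy–Schwarz and Eq. (S9) then give

$$\delta^2\lesssim\Big(\sum|\xi|(1+X/u)\Big)^2\le\|\xi\|_1\|\xi\|_*\lesssim\delta\,\|\xi\|_1 .$$

Finally, $\|\xi\|_1\le\|\pi-\rho^*\|_1+\|P-P^*\|_1\le2\|\pi-\rho^*\|_1$. Hence $\|\hat\rho_{\rm st}-\hat\rho^*\|_1\ge c\delta$ for all large $K$. ∎
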